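\documentclass[a4paper]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\overline{Q}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Stochastic Dominance\\
in Service Systems with Affinity Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a service system in which each job comes with a selection of
primary servers, and is either placed at the least loaded of these or diverted
to a slower secondary server. Cardinaels, Borst and van Leeuwaarden showed that
the jobs at primary servers are stochastically majorized, at process level, by
those in a collection of independent M/M/1 queues. We give a short,
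self-contained proof. It rests on one inequality for the arrival rate confined
to a subset of servers, and on the observation that the tail sums of the
occupancy state obey a monotone recursion. The same argument gives their two
dominance results for graph topologies.\\

\noindent\textbf{Keywords} load balancing, stochastic coupling, majorization,
monotone recursion, network topology\\
\textbf{MSC2020} 60K25, 60E15, 68M20, 90B22
\end{abstract}

\section{Introduction}

In this paper we revisit a performance bound for load balancing among servers
that are not equally suited to every job. For identical servers, the benefit of
queue length information is well understood. The Join-the-Shortest-Queue (JSQ)
policy is optimal under Markovian assumptions~\cite{Winston}, and the JSQ($k$)
policy, which inspects $k$ random servers, improves as $k$
grows~\cite{Turner,Graham}. In particular it outperforms random assignment
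(RA). Comparisons of this kind are usually expressed through majorization of
the queue length vectors, see also~\cite{MenichSerfozo,MBLW18}.\\

Data locality and network structure break the symmetry among the servers. To
describe such situations, Cardinaels, Borst and van Leeuwaarden~\cite{CBL}
introduced the \textit{affinity-scheduling model}. Their main result
\cite[Theorem~3.1]{CBL} bounds this model, for arbitrary server selections and
arrival rates, by an RA system with a suitable arrival rate~$\lambda_0$ per
server. A bound of this type for JSQ on a graph, without secondary servers,
appears earlier in~\cite{MBL}.\\

The proof in~\cite{CBL} has three parts. Arrivals are coupled by drawing an
ordered position, thinning, and then sampling a server selection by means of
optimal routing fractions. Service completions are coupled by intersecting the
sets of busy positions. Finally a majorization lemma is proved by converting
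positions into queue lengths, isolating the levels where the two systems are
tied, and examining arrivals and the various departure scenarios in turn. Each
of the two results for graphs then needs its own arrival coupling.\\

Our proof never matches a server in one system with a server in the other. It
follows only the number $h_m$ of jobs in queue position~$m$ or higher. The rate
at which $h_m$ falls is a function of $h_m-h_{m+1}$, and the rate at which it
rises is bounded by a function of $h_{m-1}-h_m$. Hence every event acts
on~$h_m$ through an explicit formula, displayed in
\eqref{eq:up}--\eqref{eq:down}, and these formulas are visibly nondecreasing in
all their arguments. This observation replaces the case analysis of the
majorization lemma. Moreover, a single coupling serves all reference systems,
so that each of the three dominance theorems of~\cite{CBL} reduces to a
deterministic inequality.\\

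The ingredients have precedents. Tail sums and induction over event times are
used in~\cite{Turner,Graham,MBLW18,CBL}. Inverse transform sampling is
standard, and is applied to regular graphs in~\cite{CBL}. That majorization
survives adding or removing a unit at equal ranks is classical
\cite{FulkersonRyser,ABKU}. Comparison with a monotone Markov process is the
method of~\cite{KKO}, and the monotonicity used here is of the kind familiar
from height functions of attractive particle systems~\cite{Liggett}. The
arrival rate confined to a subset of servers governs the stability of JSQ
networks~\cite{FossChernova,Bramson}, and plays a similar role for balls and
bins on graphs~\cite{PTW}. Cumulative routing probabilities of rank-based
policies are compared in~\cite{MoyalPerry}. Our contribution is the formulation
as a monotone recursion and the short proof that results. None of the cited
results is needed in that proof.\\

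Section~\ref{sec:model} recalls the model. Section~\ref{sec:dom} states a
comparison lemma and derives the three dominance theorems from it. The lemma is
proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} closes
with some comments.

\section{Model description}\label{sec:model}

We use the model of~\cite{CBL}. There are $N$ servers and a family
$\mathcal{S}$ of nonempty subsets of $\{1,\dots,N\}$. Jobs with primary
selection $S\in\mathcal{S}$ arrive in a Poisson stream of rate~$\lambda_S$, and
the streams are independent. The \textit{allocation strategy} treats such a job
as follows.
\begin{enumerate}
\item If $S$ contains a completely idle server, the job goes to such a server
and is of type~I.
\item Failing that, if there is a completely idle server outside~$S$, the job
goes to such a server and is of type~II.
\item Otherwise the job is of type~I and goes to a server in~$S$ with the
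fewest type~I jobs, preferring fewer type~II jobs in case of a tie.
\end{enumerate}
Any remaining choice is made by an arbitrary, possibly randomized, rule based
on the current state. Service times are independent and exponential, with rate
$\mu_1$ for type~I and $\mu_2<\mu_1$ for type~II, and type~I jobs have
preemptive priority. The numbers of jobs of both types at all servers form a
Markov chain, which we call the \textit{original system}. Two of its properties
matter below.
\begin{itemize}
\item[(P1)] A server that holds type~I jobs completes them at rate~$\mu_1$.
\item[(P2)] A type~I job with selection~$S$ joins a server that has the fewest
type~I jobs within~$S$.
\end{itemize}

Let $\Q_i^{\aff}(t)$ be the number of servers with at least $i$ type~I jobs at
time~$t$, so that $\Q_0^{\aff}(t)=N$, and put
\[
\Q_{m+}^{\aff}(t)\doteq\sum_{i\ge m}\Q_i^{\aff}(t),\qquad m\ge0.
\]
For $m\ge1$ this counts the type~I jobs in queue position~$m$ or higher. For a
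set $A$ of servers, let
\[
\Lambda(A)\doteq\sum_{S\in\mathcal{S}:\,S\subseteq A}\lambda_S
\]
be the arrival rate of jobs whose entire selection lies in~$A$.\\

In the \textit{graph model} the servers are the vertices of a graph. Each
vertex~$v$ generates jobs at rate~$\lambda$, with the selection $S_v$ formed
by~$v$ and its neighbors. In that case
$\Lambda(A)=\lambda\,|\{v:S_v\subseteq A\}|$.

\section{Stochastic dominance and coupling}\label{sec:dom}

A \textit{reference system} has $N$ exponential servers of rate~$\mu_1$, one
type of job, and arrival rates that are determined by the current queue
lengths. We define $\Q_i^{\rf}$ and $\Q_{m+}^{\rf}$ as above. Let
$g\colon\{0,\dots,N\}\to[0,\infty)$ be nondecreasing with $g(0)=0$. We say that
the reference system has \textit{profile}~$g$ if, in every state and for every
$i\ge0$, the servers with at least $i$ jobs together receive jobs at rate
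$g(\Q_i^{\rf})$.

Throughout, the initial states are assumed to satisfy
\begin{equation}\label{eq:init}
\Q_{m+}^{\aff}(0)\le\Q_{m+}^{\rf}(0)\qquad\text{for all }m\ge1,
\end{equation}
with any finite number of type~II jobs. This is the initial condition
of~\cite{CBL}, and it is clearly necessary for the dominance relation
\begin{equation}\label{eq:dom}
\{(\Q_{m+}^{\aff}(t))_{m\ge1}\}_{t\ge0}\le_{\mathrm{st}}
\{(\Q_{m+}^{\rf}(t))_{m\ge1}\}_{t\ge0}.
\end{equation}
Relation~\eqref{eq:dom} means that the two systems can be constructed on one
probability space in such a way that, almost surely,
$\Q_{m+}^{\aff}(t)\le\Q_{m+}^{\rf}(t)$ for all $m\ge1$ and all $t\ge0$.

\begin{lemma}\label{lem:main}\emph{(Subset criterion).}
If the reference system has profile~$g$ and
\begin{equation}\label{eq:subset}
\Lambda(A)\le g(|A|)\qquad\text{for all }A\subseteq\{1,\dots,N\},
\end{equation}
then \eqref{eq:init} implies \eqref{eq:dom}.
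\end{lemma}

The proof is given in Section~\ref{sec:proofs}. We first apply the lemma to the
three reference systems of~\cite{CBL}.

\subsection{General model}

Consider routing fractions $p_{Sn}\ge0$, $n\in S$, with
$\sum_{n\in S}p_{Sn}=1$ for each $S\in\mathcal{S}$, and let
\begin{equation}\label{eq:lam0}
\lambda_0\doteq\min_{p}\,\max_{n}\sum_{S\in\mathcal{S}:\,n\in S}\lambda_Sp_{Sn}.
\end{equation}
The RA system with arrival rate $\lambda_0$ per server consists of $N$
independent M/M/1 queues and has profile $g(a)=\lambda_0a$. If $p$ attains the
minimum in~\eqref{eq:lam0}, then
\[
\Lambda(A)=\sum_{S\subseteq A}\sum_{n\in S}\lambda_Sp_{Sn}
\le\sum_{n\in A}\sum_{S\ni n}\lambda_Sp_{Sn}\le\lambda_0|A|.
\]
This is~\eqref{eq:subset}, so Lemma~\ref{lem:main} gives the main theorem.

\begin{theorem}\label{th:general}
\emph{(General affinity-scheduling model \cite[Theorem~3.1]{CBL}).}
Let the server selections and their arrival rates be arbitrary, and let the
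reference system use the RA policy with rate $\lambda_0$ per server, as
in~\eqref{eq:lam0}. Then, under~\eqref{eq:init},
\[
\{(\Q_{m+}^{\aff}(t))_{m\ge1}\}_{t\ge0}\le_{\mathrm{st}}
\{(\Q_{m+}^{\mathrm{RA}}(t))_{m\ge1}\}_{t\ge0}.
\]
\end{theorem}

\begin{remark}\emph{(Stability).}
Suppose that $\lambda_0<\mu_1$ and start both systems empty. No server ever
holds two type~II jobs, and the case $m=1$ bounds the number of type~I jobs by
the content of $N$ stable M/M/1 queues. The distributions of the original
system at times $t\ge0$ are therefore tight. The empty state can be reached
from every state, so the states reachable from it form an irreducible class,
which by tightness is positive recurrent.
\end{remark}

\subsection{Graph model}

In this subsection the reference system has total arrival rate $\lambda N$.

\subsubsection{Minimum degree}

For $0\le k<N$, the MJSQ($k$) policy sends every job to the $(k+1)$-th shortest
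queue. That queue has at least $i$ jobs exactly when $\Q_i^{\rf}\ge N-k$, so
the profile is $g(a)=\lambda N\,\ind{a\ge N-k}$. If all degrees are at least
$N-k-1$, then $\Lambda(A)=0$ for $|A|<N-k$, while $\Lambda(A)\le\lambda N$ for
every~$A$. Hence \eqref{eq:subset} holds.

\begin{theorem}\emph{(Minimum degree \cite[Theorem~3.2]{CBL}).}
Under~\eqref{eq:init}, the graph model with minimum degree at least $N-k-1$
satisfies~\eqref{eq:dom} with the MJSQ($k$) system as reference.
\end{theorem}

\subsubsection{Regular graph}

For $1\le k\le N$, the JSQ($k$) policy picks the shortest of $k$ queues sampled
without replacement. Its profile is $g(a)=\lambda N\binom{a}{k}/\binom{N}{k}$.
Let the graph be $d$-regular, and assume that
\begin{equation}\label{eq:dk}
\sum_{i=1}^{N-d-1}\binom{N-i}{k-1}\le\frac{d+1}{N}\binom{N}{k}.
\end{equation}
The left side equals $\binom{N}{k}-\binom{d+1}{k}$, so \eqref{eq:dk} says that
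$\lambda(N-d-1)\le g(d+1)$. Now $\Lambda(A)=0$ if $|A|\le d$, and
$\Lambda(A)=g(N)$ if $|A|=N$. For any other~$A$, a vertex outside~$A$ lies in
$S_v$ for $d+1$ vertices~$v$, and thus
$\Lambda(A)\le\lambda(N-d-1)\le g(d+1)\le g(|A|)$. Again \eqref{eq:subset}
holds.

\begin{theorem}\emph{(Regular graph \cite[Theorem~3.3]{CBL}).}
Under~\eqref{eq:init} and~\eqref{eq:dk}, the graph model on a $d$-regular graph
satisfies~\eqref{eq:dom} with the JSQ($k$) system as reference.
\end{theorem}

\section{Proof of Lemma~\ref{lem:main}: subset criterion}\label{sec:proofs}

In either system write $h_m=\Q_{m+}$, so that $h_m-h_{m+1}$ servers have at
least $m$ jobs, $m\ge0$. In the original system, the words job, arrival,
completion and queue refer to type~I unless stated otherwise.\\

\textit{Step 1: rates.} Let $m\ge1$. A completion lowers $h_m$ by one if it
occurs at a server with at least $m$ jobs, and otherwise leaves $h_m$
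unchanged. By~(P1), $h_m$ falls at rate $\mu_1(h_m-h_{m+1})$ in both systems.

An arrival raises $h_m$ by one if it joins the set $A$ of servers with at least
$m-1$ jobs, and otherwise leaves $h_m$ unchanged. In the reference system this
happens at rate $g(|A|)=g(h_{m-1}-h_m)$. In the original system, (P2) shows
that a job can join~$A$ only if its entire selection lies in~$A$. There the
rate is at most $\Lambda(A)\le g(|A|)=g(h_{m-1}-h_m)$.\\

\textit{Step 2: coupling.} We drive both systems by one Poisson process of unit
intensity on $(0,\infty)\times[-\mu_1N,\,g(N)]$. In each system, take the
servers from longest to shortest queue, with ties broken by label. Lay out
their current arrival rates as consecutive intervals to the right of~$0$, and
their current completion rates as consecutive intervals to the left of~$0$,
each interval being closed only at its end farther from~$0$. The intervals fit
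by Step~1 with $m=1$. A Poisson point $(t,u)$ triggers at time~$t$ the
transition whose interval contains~$u$, if there is one. Arrivals and
completions of type~II jobs, which do not change any~$h_m$, occur at their own
rates on independent clocks. Every transition has the correct rate, so each
system has the correct law.

Since the longest queues come first, the transitions that raise $h_m$ fill an
interval adjacent to~$0$, and so do those that lower it. Step~1 gives the
lengths of these intervals. At a point $(t,u)$ we therefore have, for all
$m\ge1$,
\begin{align}
h_m(t)&\le h_m+\ind{u\le g(h_{m-1}-h_m)} &&\text{if }u>0,\label{eq:up}\\
h_m(t)&= h_m-\ind{|u|\le\mu_1(h_m-h_{m+1})} &&\text{if }u<0,\label{eq:down}
\end{align}
where the right sides are evaluated just before time~$t$. In the reference
system, \eqref{eq:up} is an equality.\\

\textit{Step 3: monotonicity.} Set $g(a)=0$ for $a<0$ and $g(a)=g(N)$ for
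$a>N$. The right sides of \eqref{eq:up} and~\eqref{eq:down} are then
nondecreasing functions of $(h_{m-1},h_m,h_{m+1})\in\mathbb{Z}^3$. Indeed,
raising $h_{m-1}$ or $h_{m+1}$ cannot lower them, while raising $h_m$ by one
gains one in the first term and loses at most one through the indicator.

Consequently, if $h_m^{\aff}\le h_m^{\rf}$ for all $m\ge0$ just before a
Poisson point, the same is true just after it: \eqref{eq:up}--\eqref{eq:down}
give this for $m\ge1$, and $h_0=N+h_1$ in both systems. The inequalities hold
at time~$0$ by~\eqref{eq:init}, and almost surely there are finitely many
points in each bounded time interval. Hence they hold at all times. \qed

\section{Conclusion and outlook}\label{sec:conclusion}

The three dominance theorems of~\cite{CBL} follow from the monotonicity of
\eqref{eq:up}--\eqref{eq:down} and one inequality for subsets of servers. The
proof uses only (P1) and~(P2), so it also covers other rules for diverting jobs
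to secondary servers. The fluid-limit analysis in~\cite{CBL} is a separate
matter, which we have not considered.

For a given profile, condition~\eqref{eq:subset} cannot be weakened. To see
this, start both systems with two (type~I) jobs at each server in~$A$ and one
at every other server. No server is idle, so an arrival in the original system
joins~$A$ precisely when its selection lies in~$A$. As $t\downarrow0$, the
event $\{\Q_{3+}(t)\ge1\}$ thus has probability $\Lambda(A)t+O(t^2)$ in the
original system and $g(|A|)t+O(t^2)$ in the reference system. If \eqref{eq:dom}
holds for all initial states satisfying~\eqref{eq:init}, it follows that
$\Lambda(A)\le g(|A|)$.

In the graph model, $\Lambda(A)/\lambda$ counts the vertices that are neither
in nor adjacent to the complement of~$A$, a quantity that also appears
in~\cite{MBL}. The question in~\cite{CBL} of which topologies are dominated by
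JSQ($k$), when posed for all ordered initial states, is therefore exactly a
question about vertex expansion. It would be interesting to know how much less
is needed for a comparison of the stationary distributions alone.

\end{document}
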